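\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\val}{\mathsf{v}}
\newcommand{\com}{\mathsf{c}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Succ}{\operatorname{Succ}}
\newcommand{\Next}{\operatorname{Next}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\amb}{\mathsf{amb}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\got}{\mathsf{got}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\poll}{\mathsf{poll}}
\newcommand{\test}{\mathsf{test}}
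\newcommand{\Div}{{\Uparrow}}
\newcommand{\move}{\rightsquigarrow}

\title{McCarthy's Amb Closes the Gap\\ Between Small Steps and Big Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Small-step} rules can run their arguments in parallel, count their steps and copy them half evaluated. \emph{Big-step} rules only see the results of evaluation. General theorems relating the two styles therefore impose sufficient conditions on the small-step rules. We give a necessary and sufficient condition. Consider an operator specified by an arbitrary separated higher-order GSOS law on sets, with countable nondeterminism. We prove that it is definable by big-step rules and McCarthy's $\amb$, up to an observational equivalence that records both results and divergence, if and only if it respects this equivalence. Nothing is assumed about the auxiliary operators that implement it. Conversely, every such big-step specification has a small-step one, and $\amb$ cannot be omitted. Thus $\amb$ is universal for the small-step operators whose behaviour is independent of timing. For effective laws over finitely many value formers, a single finite big-step language suffices.
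\end{abstract}

\section{Introduction}

A programming language is often given two operational semantics: a transition relation $t\to t'$ and an evaluation relation $t\Downarrow v$, where $v$ is a value. If the language is nondeterministic, a program may both return and run forever, so evaluation is accompanied by a divergence predicate $t\Div$. The two descriptions should satisfy
\begin{equation}\label{eq:star}\tag{$\star$}
t\Downarrow v\iff t\to^\star v,
\qquad\qquad
t\Div\iff t\to t_1\to t_2\to\cdots .
\end{equation}
Goncharov, Partow and Tsampas~\cite{GPT} prove the first equivalence abstractly, for all higher-order GSOS laws that are \emph{strongly separated}. Under this condition an operator waits until all the arguments that it inspects have become values. This rules out time-outs, races and fair schedulers. In particular it rules out McCarthy's $\amb$~\cite{McCarthy}, which returns a value of either argument and may diverge only if both may. They name $\amb$ as a challenge for their approach, and the translation from big steps back to small steps as further work.

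Behind any such sufficient condition lies a more basic question: \emph{which small-step operators have a big-step semantics at all?} There is an evident obstruction. A big-step operator cannot tell apart two arguments with the same results and the same possibility of divergence. Call a small-step operator \emph{extensional} if it cannot do so either. We show that this is the only obstruction, provided that $\amb$ is added to the big-step format.

Extensionality constrains only the overall behaviour of the operator. Its intermediate states may depend on timing in any way, as those of the usual implementation of $\amb$ do. The proof therefore cannot proceed transition by transition. We construct a big-step program that simulates the operator against arguments whose running times it makes up. This program has extra behaviours, since it can postpone a convergent argument forever while producing a lazy result. We show that an extensional operator already has these behaviours. To do so we slow its arguments down by every countable ordinal, and use that it has only countably many results.

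Our contributions are the following.
\begin{itemize}
\item We add $\amb$ and divergence to the big-step format of~\cite{GPT}, and translate every specification in this format to a small-step law satisfying \eqref{eq:star} (Theorem~\ref{thm:reverse}).
\item We construct a big-step specification from every separated law, with no further condition on its rules (Section~\ref{sec:construction}).
\item We prove our main result: an operator has a big-step definition if and only if it is extensional, and in that case the construction gives one (Theorem~\ref{thm:main}).
\item We show that one finite big-step language defines all extensional operators of all effective laws over a given finite set of value formers (Theorem~\ref{thm:finite}).
\item We show that $\amb$ is needed, and that no small-step rules implement fair merge extensionally (Section~\ref{sec:cases}).
\end{itemize}
We work with sets and countable nondeterminism, whereas~\cite{GPT} allows general categories and $\omega$-continuous monads. Our big-step definitions use auxiliary operators, as in pretty-big-step semantics~\cite{Chargueraud}. They satisfy \eqref{eq:star} literally for divergence and for constant results, and up to observational equivalence for the unevaluated components of a result. The routine proofs are in the appendix.

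\paragraph{Related Work.}
Higher-order GSOS~\cite{GMSTU} extends the bialgebraic semantics of Turi and Plotkin~\cite{TP}. Our small-step format, and the $\amb$-free part of our big-step format, come from~\cite{GPT}. Syntactic translations from small steps to big steps, under sufficient conditions, were given by Ciob\^ac\u{a}~\cite{Ciobaca} and by Bach Poulsen and Mosses~\cite{BPM}. Gallagher et al.~\cite{Gallagher} relate the two styles through Horn clause derivations. The formats of Bloom~\cite{Bloom} and van Glabbeek~\cite{Glabbeek} ensure insensitivity to silent steps by restricting the rules, much as strong separation does.

Coinductive rules for divergence go back to Cousot and Cousot~\cite{CC}. The big-step rules for $\amb$, its small-step implementation by counters, and their agreement for particular $\lambda$-calculi are due to Hughes and Moran~\cite{HM,Moran}; see also Lassen and Moran~\cite{LM}. Theorem~\ref{thm:reverse} is a generic form of that agreement. It is known that $\amb$ encodes countable choice and parallel-or~\cite{LM}, and that it has no least fixpoint semantics sensitive to divergence~\cite{LLP}. Ordinal running times for countable nondeterminism are classical~\cite{AP}.

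The closest expressiveness results concern dataflow. Panangaden and Stark~\cite{PS} and Stark~\cite{Stark} describe the stream relations computed by monotone processes. Fair merge is not among them, and it cannot be implemented with $\amb$~\cite{PSh}. There, monotonicity is required of the processes from which a network is built. We put no condition on the components of an implementation, and these may copy a running argument. In form, our main theorem resembles the universality theorems of Plotkin~\cite{Plotkin} for PCF with parallel operators and of de Simone~\cite{deSimone} for process operators.

\section{Small Steps and Their Outcomes: Overture}

\subsection{Operators That Watch the Clock}

The following rules, after~\cite{HM,Moran}, implement $\amb$ by fair scheduling. We write $\amb_{0,0}$ for $\amb$, and $v$ ranges over values.
\begin{equation}\label{eq:amb}
\begin{gathered}
\frac{m,n\ge 1}{\amb(t,s)\to\amb_{m,n}(t,s)}\\[1ex]
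\frac{t\to t'}{\amb_{m+1,n}(t,s)\to\amb_{m,n}(t',s)}\qquad
\frac{}{\amb_{m+1,n}(v,s)\to v}\\[1ex]
\frac{s\to s'}{\amb_{m,n+1}(t,s)\to\amb_{m,n}(t,s')}\qquad
\frac{}{\amb_{m,n+1}(t,v)\to v}
\end{gathered}
\end{equation}
The results of $\amb(t,s)$ do not depend on the speed of $t$ and $s$, but those of the auxiliary operators do. The term $\amb_{1,1}(\mathsf{true},\mathsf{false})$ can return $\mathsf{false}$. If $s$ needs one step to reach $\mathsf{false}$, then $\amb_{1,1}(\mathsf{true},s)$ cannot. To cover this example, a theorem must make its hypothesis about the visible operator alone.

\subsection{Separated Higher-Order GSOS}

A \emph{signature} $\Sigma$ is a possibly infinite set of operators of finite arity, divided into \emph{value formers} $\Sigma_\val$ and \emph{computation formers} $\Sigma_\com$. The arguments of a computation former are divided into \emph{strict} and \emph{lazy} ones, written $f(\bar t;\bar u)$. We also write $\Sigma_\val X$ and $\Sigma_\com(X,Y)$ for the associated polynomial functors, and $\Sigma^\star X$ for the set of terms over $X$. A term is a \emph{value} if its top operator is a value former, and a \emph{computation} otherwise. A \emph{context} is a term $C$ over a specified list of variables $x_1,\dots,x_n$.

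Let $\Pow X$ be the set of nonempty countable subsets of $X$.

\begin{definition}[Separated law~\cite{GPT}]
Let $D\colon\mathbf{Set}^{\mathrm{op}}\times\mathbf{Set}\to\mathbf{Set}$ be a functor and put $B(X,Y)=D(X,Y)+\Pow Y$. A \emph{law} consists of maps
\[
\rho^\val_X\colon\Sigma_\val X\to D(X,\Sigma^\star X),
\qquad
\rho^\com_{X,Y}\colon\Sigma_\com(X\times B(X,Y),X)\to\Pow\Sigma^\star(X+Y),
\]
dinatural in $X$ and natural in $Y$.
\end{definition}

For combinatory logic one takes $D(X,Y)=Y^X$, so that values behave as functions. With $D(X,Y)=\Sigma_\val Y$, rules can match on values. Deterministic rules give laws by letting each premise $x\to y$ range over the successors of $x$. We do not need the distributive law that is part of the data in~\cite{GPT}.

An operator can be applied to arguments that are not programs of the language at hand. We represent these by new constants.

\begin{definition}
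An \emph{environment} is a set $X$ with a map $\Succ\colon X\to\Pow(X+\Sigma_\val X)$.
\end{definition}

Put $W=\Sigma^\star X$, and let $\mu\colon\Sigma^\star W\to W$ and $\nabla^\sharp\colon\Sigma^\star(W+W)\to W$ be the flattening maps. The \emph{operational model} $\gamma\colon W\to B(W,W)$ is defined by structural recursion:
\begin{align*}
\gamma(x)&=\Succ(x),\\
\gamma(g(\bar t))&=D(\id,\mu)\bigl(\rho^\val_W(g(\bar t))\bigr),\\
\gamma(f(\bar t;\bar u))&=\Pow\nabla^\sharp\bigl(\rho^\com_{W,W}(f((t_i,\gamma(t_i))_i;\bar u))\bigr).
\end{align*}
For a computation $t$ we put $\Succ(t)=\gamma(t)\in\Pow W$ and write $t\to t'$ if $t'\in\Succ(t)$. Values have no transitions. The next lemma is our only use of (di)naturality.

\begin{lemma}\label{lem:subst}
Let $X,X'$ be environments, $h\colon\Sigma^\star X\to\Sigma^\star X'$ a substitution and $t\in\Sigma^\star X$ a computation. Suppose that for every $x\in X$ occurring in $t$, the term $h(x)$ is a computation with $\Succ(h(x))=h[\Succ(x)]$. Then $\Succ(h(t))=h[\Succ(t)]$.
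\end{lemma}

In particular, enlarging an environment does not change the transitions of the old terms.

\subsection{Extensionality}

\begin{definition}
An \emph{evaluation system} over $\Sigma_\val$ is a set $A$ with a map $A\to\Pow(\Sigma_\val A+\{\bot\})$, assigning to each element its \emph{outcomes}. We write $a\Downarrow g(\bar a)$ if $g(\bar a)$ is an outcome of $a$, and $a\Div$ if $\bot$ is.

A relation $R$ between two evaluation systems is a \emph{simulation} if, whenever $a\mathrel R b$,
\begin{enumerate}
\item $a\Div$ implies $b\Div$, and
\item $a\Downarrow g(\bar a)$ implies $b\Downarrow g(\bar b)$ for some $\bar b$ with $a_j\mathrel R b_j$ for all $j$.
\end{enumerate}
We write $a\preceq b$ if some simulation relates $a$ to $b$, and $a\simeq b$ if $a\preceq b\preceq a$.
\end{definition}

Simulations compose, so $\preceq$ is a preorder. Given a law and an environment $X$, the set $\Sigma^\star X$ is an evaluation system, with $\Downarrow$ and $\Div$ defined by the right-hand sides of \eqref{eq:star}. Each term has at least one outcome and at most countably many, because each computation has a nonempty countable set of successors.

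\begin{definition}
A context $C$ is \emph{extensional} if, for every environment $X$ and all tuples $\bar t,\bar s$ in $\Sigma^\star X$ with $t_i\simeq s_i$ for all $i$, we have $C[\bar t]\simeq C[\bar s]$. An operator $f$ is extensional if the context $f(x_1,\dots,x_n)$ is.
\end{definition}

\section{Abstract Big-Step SOS with Amb}

\begin{definition}
A \emph{big-step specification} consists of a signature $\Gamma=\Gamma_\val+\Gamma_\com+\{\amb\}$, with $\amb$ binary, and a natural transformation
\[
\xi_X\colon\Gamma_\com(\Gamma_\val X,X)\to\Pow\Gamma^\star X .
\]
\end{definition}

By the Yoneda lemma, $\xi$ amounts to a nonempty countable set of \emph{clauses}
\[
f(g_1(\bar z_1),\dots,g_k(\bar z_k);\bar x)\Rightarrow r
\]
for each $f\in\Gamma_\com$ and each choice of value formers $g_i$, where $r$ is a term in the displayed variables. We also use $\Rightarrow$ for instances of clauses. Without $\amb$, this is the abstract big-step SOS of~\cite{GPT} for the monad $\Pow$.

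Let $A$ be an evaluation system over a subset of $\Gamma_\val$. On $\Gamma^\star A$ we define $\Downarrow$ inductively, and then $\Div$ coinductively, by the rules of Figure~\ref{fig:big}. The outcomes of the elements of $A$ are taken as axioms.

\begin{figure}[t]
\begin{gather*}
\frac{}{v\Downarrow v}\qquad
\frac{(t_i\Downarrow v_i)_{i\le k}\quad f(\bar v;\bar u)\Rightarrow s\quad s\Downarrow w}{f(\bar t;\bar u)\Downarrow w}\qquad
\frac{t_i\Downarrow w}{\amb(t_1,t_2)\Downarrow w}\\[2ex]
\frac{t_i\Div}{f(\bar t;\bar u)\Div}\qquad
\frac{(t_i\Downarrow v_i)_{i\le k}\quad f(\bar v;\bar u)\Rightarrow s\quad s\Div}{f(\bar t;\bar u)\Div}\qquad
\frac{t_1\Div\quad t_2\Div}{\amb(t_1,t_2)\Div}
\end{gather*}
\caption{Big-step rules. Derivations of $\Downarrow$ are finite; derivations of $\Div$ may be infinite.}
\label{fig:big}
\end{figure}

This makes $\Gamma^\star A$ an evaluation system. A term has countably many values, by induction on the height of derivations. A term without values is the conclusion of a rule for $\Div$ whose $\Div$-premises are again terms without values, so it diverges.

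The preorder $\preceq$ is exactly what big-step contexts can observe.

\begin{proposition}\label{prop:obs}
\leavevmode
\begin{enumerate}
\item Every operator of a big-step specification is monotone for $\preceq$ on $\Gamma^\star A$.
\item For $a,b\in A$ we have $a\preceq b$ if and only if $E[a]\Div$ implies $E[b]\Div$ for every context $E$ of every big-step specification.
\end{enumerate}
\end{proposition}

\begin{remark}
Since $\xi$ inspects value formers, $\simeq$ distinguishes them, even if they behave as the same function. The applicative notions, which compare functions by applying them, are unsuitable here: Levy~\cite{Levy} showed that they fail to be compatible in a higher-order language with $\amb$.
\end{remark}

\begin{definition}\label{def:defines}
Let $C$ be a context of a law, and $E$ a context in the same variables of a big-step specification with $\Gamma_\val\supseteq\Sigma_\val$. We say that $E$ \emph{defines} $C$ if
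\[
C[\bar t]\simeq E[\bar t]
\]
for every environment $X$ and every tuple $\bar t$ in $\Sigma^\star X$. On the right the $t_i$ are elements of the evaluation system $A=\Sigma^\star X$, so $E$ has access only to their outcomes.
\end{definition}

Every big-step specification gives a law. Its signature is $\Gamma$ together with the $\amb_{m,n}$. We take $D(X,Y)=\Gamma_\val Y$ and let each value expose its former and components. The rules are \eqref{eq:amb} and
\begin{equation}\label{eq:patient}
\frac{f(\bar v;\bar u)\Rightarrow s}{f(\bar v;\bar u)\to s}
\qquad\qquad
\frac{(t_i\to t_i')_{i\in J}}{f(\bar t;\bar u)\to f(\bar t';\bar u)}\,.
\end{equation}
In the second rule $J$ is the set of $i$ such that $t_i$ is a computation, $J\neq\emptyset$, and $t_i'=t_i$ for $i\notin J$.

\begin{theorem}\label{thm:reverse}
A big-step specification and its law satisfy \eqref{eq:star} for all closed $\Gamma$-terms. Moreover, every $\Gamma$-context of the specification defines the same context of the law.
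\end{theorem}

\section{From Small Steps to Big Steps}\label{sec:construction}

Fix an arbitrary law. We first describe the transitions of a context in terms of those of its arguments, in the manner of the ruloids of~\cite{BIM}.

Consider the environment with constants $x_i$ and $y_{i,m}$, for $1\le i\le n$ and $m\in\mathbb N$, in which
\[
\Succ(x_i)=\{y_{i,m}\mid m\in\mathbb N\},\qquad \Succ(y_{i,m})=\{y_{i,m}\}.
\]
If $C$ is a context in $x_1,\dots,x_n$ that is not a value, let $\Next(C)$ be its set of successors in this environment. We call the elements of $\Next(C)$ \emph{templates}, and the $y_{i,m}$ \emph{successor variables}.

\begin{lemma}\label{lem:template}
Let $X$ be an environment and $\bar c\in X^n$. The successors of $C[\bar c]$ are exactly the terms obtained from a template $r\in\Next(C)$ by replacing each $x_i$ by $c_i$ and each $y_{i,m}$ by some element of $\Succ(c_i)$.
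\end{lemma}

\begin{proof}
Let $h$ be any substitution with $h(x_i)=c_i$ that maps $\{y_{i,m}\mid m\in\mathbb N\}$ onto $\Succ(c_i)$ for each $i$. Lemma~\ref{lem:subst} gives $\Succ(C[\bar c])=h[\Next(C)]$. Such an $h$ exists because the sets $\Succ(c_i)$ are nonempty and countable. For the same reason, any choice of successors for the finitely many $y_{i,m}$ in a template extends to such an $h$.
\end{proof}

A big-step program cannot ask for a successor of an argument. It can use a value of the argument instead, or pretend that the argument has made no progress.

\begin{definition}
Let $A$ be an evaluation system over $\Sigma_\val$. A \emph{state} is a pair $p=(C,\bar a)$ of a context in $x_1,\dots,x_n$ and a tuple $\bar a\in A^n$. If $C$ is a value, then $p$ has no moves. Otherwise a \emph{move} $p\move q$ chooses $r\in\Next(C)$ and eliminates its successor variables $y_{i,m}$ in lexicographic order, each in one of two ways:
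\begin{itemize}
\item \emph{sample} $i$: choose $a_i\Downarrow g(\bar b)$, replace $y_{i,m}$ by $g(\bar z)$, where $\bar z$ lists the next unused variables $x_j$, and append $\bar b$ to the tuple;
\item \emph{wait} on $i$: replace $y_{i,m}$ by $x_i$.
\end{itemize}
The resulting context and tuple form $q$. For $I\subseteq\{1,\dots,n\}$, an \emph{$I$-move} is a move that waits on no $i\in I$. A move is \emph{honest} if it waits only on indices $i$ with $a_i\Div$.
\end{definition}

We now give the big-step specification. It depends only on the law. Its value formers are those of $\Sigma_\val$ and a new constant $\wait$. It has an operator $\seq$ with clauses $\seq(v;u)\Rightarrow u$, and for $I=\{i_1<\dots<i_k\}$ we abbreviate
\[
\seq_I(u)=\seq(x_{i_1};\,\cdots\seq(x_{i_k};u)\cdots).
\]
The remaining operators are $\run_C$, $\pick_{C,I}$, $\fil_{r,I}$ and $\got_{r,I}$, one of each for every list of variables $\bar x=x_1,\dots,x_n$ and all subscripts over that list. Here $r$ is a term in $\bar x$ and the successor variables, which for $\got$ contains at least one of the latter. The first argument of $\got$ is strict and all other arguments are lazy. Below, $y=y_{i,m}$ denotes the first successor variable of $r$, if there is one.
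\begin{align*}
\run_C(\bar x)&\Rightarrow g(\run_{C_1}(\bar x),\dots,\run_{C_k}(\bar x))
 &&\text{if $C$ is the value $g(C_1,\dots,C_k)$,}\\
\run_C(\bar x)&\Rightarrow \mathop{\amb}_{I\subseteq\{1,\dots,n\}}\seq_I(\pick_{C,I}(\bar x))
 &&\text{if $C$ is not a value,}\\
\pick_{C,I}(\bar x)&\Rightarrow\fil_{r,I}(\bar x)
 &&\text{for each $r\in\Next(C)$,}\\
\fil_{r,I}(\bar x)&\Rightarrow\run_r(\bar x)
 &&\text{if $r$ has no successor variable,}\\
\fil_{r,I}(\bar x)&\Rightarrow\got_{r,I}(x_i;\bar x)
 &&\text{if $i\in I$,}\\
\fil_{r,I}(\bar x)&\Rightarrow\got_{r,I}(\amb(x_i,\wait);\bar x)
 &&\text{if $i\notin I$,}\\
\got_{r,I}(g(\bar z);\bar x)&\Rightarrow\fil_{r[g(\bar z)/y],I}(\bar x,\bar z)
 &&\text{for $g\in\Sigma_\val$,}\\
\got_{r,I}(\wait;\bar x)&\Rightarrow\fil_{r[x_i/y],I}(\bar x).
\end{align*}
The $\amb$ in the second clause is a finite iteration of the binary one. Its branch $I$ guesses that the arguments in $I$ cannot diverge. A program cannot test this guess, but it can run all guesses together.

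For a state $p=(C,\bar a)$ put $\run(p)=\run_C(\bar a)\in\Gamma^\star A$. The next lemma says that all moves contribute to the values of this term, while only honest moves contribute to its divergence.

\begin{lemma}\label{lem:run}
Let $p$ be a state.
\begin{enumerate}
\item $\run(p)\Downarrow w$ if and only if $p\move^\star(g(C_1,\dots,C_k),\bar b)$ for some $g\in\Sigma_\val$, $\bar C$ and $\bar b$ with $w=g(\run(C_1,\bar b),\dots,\run(C_k,\bar b))$.
\item $\run(p)\Div$ if and only if there is an infinite sequence of honest moves from $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=(C,\bar a)$. If $C$ is a value, both claims follow from the first clause. Suppose it is not.

The term $\amb(a_i,\wait)$ does not diverge, and its values are $\wait$ and the values of $a_i$. The clauses for $\fil$ and $\got$ therefore carry out the choices of an $I$-move. Induction on the number of successor variables gives the following.
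\begin{itemize}
\item[(a)] $\pick_{C,I}(\bar a)\Downarrow w$ if and only if $\run(q)\Downarrow w$ for some $I$-move $p\move q$. A derivation of the former contains a derivation of the latter.
\item[(b)] If no $a_i$ with $i\in I$ diverges, then $\pick_{C,I}(\bar a)\Div$ if and only if $\run(q)\Div$ for some $I$-move $p\move q$. The former is derived from the latter by finitely many rule applications.
\end{itemize}
Every move is an $\emptyset$-move. By (a), $\run(p)\Downarrow w$ holds if and only if $\run(q)\Downarrow w$ for some move $p\move q$. Claim (1) follows by induction on the derivation in one direction, and on the number of moves in the other.

For (2), let $I_p$ be the set of $i$ such that $a_i$ does not diverge. The honest moves are the $I_p$-moves. The term $\run(p)$ diverges if and only if all its branches do.

Suppose $\run(p)\Div$. Then branch $I_p$ diverges. None of the arguments that it evaluates first can diverge, so $\pick_{C,I_p}(\bar a)\Div$. By (b) there is an honest move $p\move q$ with $\run(q)\Div$. Repeating this gives an infinite sequence.

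Conversely, let $p\move q$ be an honest move. If $I\subseteq I_p$, then this is an $I$-move and each $a_i$ with $i\in I$ has a value. By (b), divergence of branch $I$ is derivable from $\run(q)\Div$. If $I\not\subseteq I_p$, then branch $I$ diverges at the least $i\in I\setminus I_p$, since the earlier arguments have values. Hence $\run(p)\Div$ has a nonempty finite derivation from the assumption $\run(q)\Div$. Along an infinite sequence of honest moves, these derivations join to form an infinite derivation.
\end{proof}

\section{Equivalence of Small-Step and Big-Step, Exactly}

We compare $\run(p)$ with the small-step behaviour of the same context on arguments of varying speed. Given $A$, let $X_A$ be the environment with a constant $a^\alpha$ for every $a\in A$ and every countable ordinal $\alpha$, and with the transitions
\begin{align*}
a^\alpha&\to g(b_1^\beta,\dots,b_k^\beta)&&\text{if $a\Downarrow g(b_1,\dots,b_k)$ and $\beta\le\alpha$,}\\
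a^\alpha&\to a^\beta&&\text{if $\beta<\alpha$,}\\
a^\alpha&\to a^\alpha&&\text{if $a\Div$.}
\end{align*}
The successor sets are nonempty and countable. Since the ordinals are well founded, $a^\alpha$ diverges if and only if $a$ does. Its values are those in the first line. The relation consisting of all pairs $(a^\alpha,a)$ and its converse are therefore simulations, and
\begin{equation}\label{eq:retime}
a^\alpha\simeq a\qquad\text{for all $\alpha<\omega_1$.}
\end{equation}
For a state $p=(C,\bar a)$ put $p^\alpha=C[a_1^\alpha,\dots,a_n^\alpha]$. For $u,u'\in\Sigma^\star X_A$ write $u\sqsubseteq u'$ if $u'$ arises from $u$ by raising some ordinal superscripts, possibly none. This relation is a partial order.

\begin{lemma}\label{lem:mono}
If $u\sqsubseteq u'$ and $u\to w$, then $u'\to w'$ for some $w'\sqsupseteq w$. Consequently, $u\sqsubseteq u'$ implies $u\preceq u'$.
\end{lemma}

\begin{proof}
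Write $u=C[\bar c]$ and $u'=C[\bar c']$, with one variable for each occurrence of a constant of $X_A$. By the definition of $X_A$ we have $\Succ(c_i)\subseteq\Succ(c_i')$. By Lemma~\ref{lem:template}, $w$ is an instance of a template. Use the same template and the same successors, with $\bar c'$ in place of $\bar c$, to obtain $w'$.

Thus $u'$ matches every finite or infinite run of $u$. A term above a value $g(\bar w)$ has the form $g(\bar w')$ with $w_j\sqsubseteq w_j'$. Hence $\sqsubseteq$ is a simulation.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $p$ be a state.
\begin{enumerate}
\item The successors of $p^0$ are exactly the terms $q^0$ for honest moves $p\move q$.
\item If $p\move^N q$, then for every $\alpha<\omega_1$ there is $u\sqsupseteq q^\alpha$ with $p^{\alpha+N}\to^N u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The successors of $a^0$ are the terms $g(\bar b^0)$ with $a\Downarrow g(\bar b)$, and $a^0$ itself if $a\Div$. These correspond to sampling and to honest waiting. Now apply Lemma~\ref{lem:template}.

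(2) We use induction on $N$, the case $N=0$ being trivial. Let $p\move p_1\move^N q$ and $\beta=\alpha+N$. The constant $a^{\beta+1}$ has the successor $a^\beta$, and the successor $g(\bar b^\beta)$ whenever $a\Downarrow g(\bar b)$. Use these for the waits and the samples of the first move. Lemma~\ref{lem:template} gives $p^{\beta+1}\to u_1$ with $u_1\sqsupseteq p_1^\beta$. By induction $p_1^\beta$ reaches a term above $q^\alpha$ in $N$ steps. By Lemma~\ref{lem:mono} so does $u_1$.
\end{proof}

The following proposition is the core of the argument. It holds for every context of every law.

\begin{proposition}\label{prop:sandwich}
Let $p$ be a state.
\begin{enumerate}
\item $p^0\preceq\run(p)$.
\item Let $z$ be an element of an evaluation system. If $p^\alpha\preceq z$ for all $\alpha<\omega_1$, then $\run(p)\preceq z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show that the pairs $(p^0,\run(p))$ form a simulation. By Lemma~\ref{lem:moves}(1), every run of $p^0$ comes from a sequence of honest moves. If the run is infinite, then $\run(p)\Div$ by Lemma~\ref{lem:run}(2). If it ends in a value, then the last state has the form $(g(C_1,\dots,C_k),\bar b)$. With $q_j=(C_j,\bar b)$, the value is $g(q_1^0,\dots,q_k^0)$. Lemma~\ref{lem:run}(1) gives $\run(p)\Downarrow g(\run(q_1),\dots,\run(q_k))$, as required.

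(2) We show that
\[
R=\{(\run(p),z)\mid p^\alpha\preceq z\text{ for all }\alpha<\omega_1\}
\]
is a simulation. Let $p$ and $z$ be as in the definition of $R$. If $\run(p)\Div$, then $p^0\Div$ by Lemmas~\ref{lem:run}(2) and~\ref{lem:moves}(1), and so $z\Div$.

Now let $\run(p)\Downarrow w$. By Lemma~\ref{lem:run}(1) there is a sequence
\[
p\move^N(g(C_1,\dots,C_k),\bar b)
\]
with $w=g(\run(q_1),\dots,\run(q_k))$, where $q_j=(C_j,\bar b)$. Fix $\alpha<\omega_1$. By Lemma~\ref{lem:moves}(2), $p^{\alpha+N}$ has a value $g(\bar u)$ with $q_j^\alpha\sqsubseteq u_j$ for all $j$. Since $p^{\alpha+N}\preceq z$, this value is simulated by a value of $z$. Using Lemma~\ref{lem:mono} we obtain a tuple $\bar z_\alpha$ with
\[
z\Downarrow g(\bar z_\alpha)\qquad\text{and}\qquad q_j^\alpha\preceq z_{\alpha,j}\quad\text{for all $j$.}
\]
The element $z$ has only countably many values. Hence a single tuple $\bar z$ equals $\bar z_\alpha$ for uncountably many $\alpha$, and these $\alpha$ are cofinal in $\omega_1$. Given any $\beta<\omega_1$, choose such an $\alpha\ge\beta$. Lemma~\ref{lem:mono} gives
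\[
q_j^\beta\preceq q_j^\alpha\preceq z_j .
\]
Thus $z\Downarrow g(\bar z)$ and $\run(q_j)\mathrel R z_j$ for all $j$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a context $C$ of an arbitrary law, the following are equivalent.
\begin{enumerate}
\item $C$ is extensional.
\item $C$ is defined by a context of some big-step specification.
\item $C$ is defined by $\run_C(\bar x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(1). Let $E$ define $C$, and let $t_i\simeq s_i$ for all $i$. By Proposition~\ref{prop:obs}(1),
\[
C[\bar t]\simeq E[\bar t]\simeq E[\bar s]\simeq C[\bar s].
\]

(1)$\Rightarrow$(3). Let $X$ be an environment, $A=\Sigma^\star X$ and $\bar t\in A^n$. Put $p=(C,\bar t)$. By \eqref{eq:retime} we have $t_i^\alpha\simeq t_i$. Extensionality in the environment $X+X_A$ gives
\[
p^\alpha\simeq C[\bar t]\qquad\text{for all $\alpha<\omega_1$.}
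\]
Proposition~\ref{prop:sandwich}, with $z=C[\bar t]$, now yields
\[
C[\bar t]\preceq p^0\preceq\run_C(\bar t)\preceq C[\bar t].\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:reverse}, this shows that extensional small-step contexts and big-step contexts describe the same operations up to $\simeq$.

The result passes to whole programs. For a closed $\Sigma$-term $t$, let $t^\dagger$ be obtained by replacing each computation former $f$ by $\run_{f(\bar x)}$.

\begin{corollary}
If the computation formers occurring in $t$ are extensional, then $t\simeq t^\dagger$. In particular, $t^\dagger\Div$ if and only if $t$ has an infinite run, and $t^\dagger\Downarrow c$ if and only if $t\to^\star c$, for every constant $c\in\Sigma_\val$.
\end{corollary}

\begin{proof}
We use induction on $t$. The case of a value former is immediate. For a computation former, Theorem~\ref{thm:main} and Proposition~\ref{prop:obs}(1) give $f(\bar t)\simeq\run_{f(\bar x)}(\bar t)\simeq\run_{f(\bar x)}(\bar t^\dagger)$.
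\end{proof}

The operators that appear later in a run of $t$ need not be extensional.

Our specification has infinitely many operators, but these only serve to remember a context. Call a law \emph{effective} if its signature is effectively numbered and $\Next(C)$ is recursively enumerable, uniformly in $C$. This holds for any recursively enumerable set of rules of the kinds displayed in this paper, since their finite derivations can be enumerated.

\begin{theorem}\label{thm:finite}
For every finite set $\Sigma_\val$ there is a big-step specification, with finitely many operators and one clause for each left-hand side, that defines every extensional context of every effective law with value formers $\Sigma_\val$.
\end{theorem}

\begin{proof}
Add the value formers $\wait$, $\mathsf{zero}$, $\mathsf{succ}$, $\mathsf{nil}$ and $\mathsf{cons}$. Deterministic clauses are first-order recursion equations with pattern matching, so finitely many of them compute a universal partial recursive function on numerals. We also use the standard encoding of countable choice:
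\[
\mathsf{nat}\Rightarrow\amb(\mathsf{zero},\mathsf{inc}(\mathsf{nat})),
\qquad
\mathsf{inc}(v)\Rightarrow\mathsf{succ}(v),
\]
with $\mathsf{inc}$ strict. The term $\mathsf{nat}$ does not diverge, and its values are exactly the numerals.

Replace each of the families $\run$, $\pick$, $\fil$ and $\got$ by one operator. It takes a numeral, which codes the subscripts and an index for the law, and the list of the arguments $\bar x$. The operator $\got$ keeps its strict argument. Each clause of Section~\ref{sec:construction} is carried out by a subprogram that computes the next codes and looks up or appends list entries. The finite iterations of $\amb$ and $\seq$ are unfolded by recursion on a counter. The operator $\pick$ evaluates $\mathsf{nat}$ and uses the result as an index into a total recursive enumeration of the nonempty set $\Next(C)$. Left-hand sides that do not arise get the clause $\Rightarrow\wait$.

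The added computations on codes and lists are deterministic, terminate, and never evaluate a list entry. Hence Lemma~\ref{lem:run} holds with $\run(C,\bar a)$ read as the new operator applied to the code of $C$ and the list $\bar a$. The proofs of Proposition~\ref{prop:sandwich} and Theorem~\ref{thm:main} use nothing else about $\run$.
\end{proof}

\section{Case Studies}\label{sec:cases}

\subsection{Strong Separation and Call-by-Value}

With the usual distributive law of $\Pow$ over products, a strongly separated law has exactly the transitions \eqref{eq:patient} for the big-step SOS that~\cite{GPT} derives from it. By Theorem~\ref{thm:reverse} all its contexts are extensional, and they remain so when $\amb$ is added. For these laws \eqref{eq:star} holds literally, including its second half.

The standard call-by-value application, which evaluates the function and then the argument, is not strongly separated, and~\cite{GPT} modifies its rules. It is extensional as it stands. Indeed, the proof of Theorem~\ref{thm:reverse} uses only the properties (P1) and (P2) stated there, and left-to-right evaluation has both.

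The counterexample in~\cite[Section~2]{GPT} has a value former $g$, a looping constant $\Omega$, and an operator $f$ with $f(v)\to v$ for values $v$ and $f(t)\to g(t')$ whenever $t\to t'$. Take constants $o\to o$ and $c\to g(o)$. Then $c\simeq g(\Omega)$, but $f(c)$ returns $g(g(o))$ and $f(g(\Omega))$ returns $g(\Omega)$. So $f$ is not extensional, and no choice of auxiliary operators gives it a big-step definition.

\subsection{Amb Is Needed}

\begin{proposition}
If there is a value former, no big-step specification without $\amb$ defines the operator $\amb$ of \eqref{eq:amb}.
\end{proposition}

\begin{proof}
Suppose that $E$ defines it. Take constants $o_1,o_2$ whose only outcome is $\bot$, and a constant $a$ that does not diverge. Then $E[o_1,o_2]\Div$. Without $\amb$, each rule for $\Div$ has exactly one $\Div$-premise. The $\Div$-judgements of the derivation therefore form a path, which is infinite or ends in one axiom $o_i\Div$. There are no $\Downarrow$-axioms for $o_1$ or $o_2$. So one of the two constants is the subject of no axiom in the derivation, and we may replace it by $a$ throughout. This gives $E[a,o_2]\Div$ or $E[o_1,a]\Div$. However, neither $\amb(a,o_2)$ nor $\amb(o_1,a)$ diverges.
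\end{proof}

\subsection{Fair Merge}

Represent streams by unary value formers. An element $a_0$ \emph{can emit} $g_0g_1\cdots$ if there are $a_1,a_2,\dots$ with $a_j\Downarrow g_j(a_{j+1})$ for all $j$. This property is preserved by $\simeq$.

\begin{corollary}
Let $C$ be an extensional context of any law, and let $o$ be a term without values. If $C[o,\bar s]$ can emit a stream, then $C[t,\bar s]$ can emit the same stream, for every $t$.
\end{corollary}

\begin{proof}
No sequence of moves from a state with first argument $o$ samples that argument. The same moves are therefore available with $t$ in its place. Apply Lemma~\ref{lem:run}(1) at each position of the stream, and then Theorem~\ref{thm:main}.
\end{proof}

A fair merge of $o$ and $111\cdots$ must emit $111\cdots$. If it were extensional, it could emit this stream also when merging $000\cdots$ and $111\cdots$, which is unfair. Thus the inability of $\amb$ to implement fair merge~\cite{PSh,PS} is shared by every extensional operator, whatever scheduler or polling mechanism it uses internally.

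\subsection{Finite Delays Do Not Suffice}

Proposition~\ref{prop:sandwich}(2) fails if $\alpha$ ranges only over natural numbers. Take value formers $\mathsf{done}$ and $\mathsf{tick}$ and the rules
\begin{gather*}
\poll(t)\to\poll_n(t)\quad(n\in\mathbb N),\qquad
\poll_{n+1}(t)\to\mathsf{done},\qquad
\poll_{n+1}(t)\to\mathsf{tick}(\poll_n(t)),\\[1ex]
\frac{t\to t'}{\poll_0(t)\to\mathsf{tick}(\poll_0(t'))},\qquad
\poll_0(v)\to\mathsf{done}.
\end{gather*}
Let $p=(\poll(x_1),a)$, where $a$ does not diverge. For finite $\alpha$, each value of $p^\alpha$ can produce only boundedly many ticks and never diverges. It is therefore simulated by a value of $\poll_n(t)$, for large $n$ and any $t$. It follows that $p^\alpha\simeq p^0$ for all finite $\alpha$. Yet $\run(p)$ can emit infinitely many ticks by waiting at every move, and $p^0$ cannot.

\section{Conclusions and Further Work}

For countably nondeterministic higher-order GSOS on sets, an operator has a big-step definition exactly when it is extensional. The only primitive that has to be added to the sequential big-step format is $\amb$, and one construction works whenever any definition exists.

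Several questions remain open. Our equivalence is mutual similarity, which is what big-step contexts observe; we do not know whether the analogous theorem holds for bisimilarity. We have not treated stores or variable binding. Probabilistic laws seem to need a different idea, because the construction runs several guesses together and relies on duplicate outcomes being harmless. It would be interesting to know whether any single operator plays the role of $\amb$ for them.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:subst}}

Put $W=\Sigma^\star X$ and $W'=\Sigma^\star X'$. We show by induction that every subterm $s$ of $t$ satisfies
\[
B(h,\id)(\gamma(hs))=B(\id,h)(\gamma(s))\qquad\text{in }B(W,W').
\]
For $s=t$ this is the claim. For $s\in X$ it is the hypothesis. For a value it follows from the dinaturality equation
\[
D(h,\id)\circ\rho^\val_{W'}\circ\Sigma_\val h=D(\id,\Sigma^\star h)\circ\rho^\val_W
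\]
and from $\mu\circ\Sigma^\star h=h\circ\mu$.

Let $s=f(\bar s;\bar u)$, and put $b_i=\gamma(s_i)$ and $b_i'=\gamma(hs_i)$. Dinaturality, the induction hypothesis and naturality give, in this order,
\begin{align*}
\rho^\com_{W',W'}\bigl(f((hs_i,b_i')_i;h\bar u)\bigr)
&=\Pow\Sigma^\star(h+\id)\,\rho^\com_{W,W'}\bigl(f((s_i,B(h,\id)b_i')_i;\bar u)\bigr)\\
&=\Pow\Sigma^\star(h+\id)\,\rho^\com_{W,W'}\bigl(f((s_i,B(\id,h)b_i)_i;\bar u)\bigr)\\
&=\Pow\Sigma^\star(h+h)\,\rho^\com_{W,W}\bigl(f((s_i,b_i)_i;\bar u)\bigr).
\end{align*}
Apply $\Pow\nabla^\sharp$ and use $\nabla^\sharp\circ\Sigma^\star(h+h)=h\circ\nabla^\sharp$.\qed

\subsection{Proof of Proposition~\ref{prop:obs}}

(1) Let $R$ be the least relation on $\Gamma^\star A$ that contains $\preceq$ and is preserved by all operators. If $t\mathrel R u$, then either $t\preceq u$, or $t$ and $u$ have the same top operator and $R$-related arguments. It suffices to show that $R$ is a simulation.

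Let $t\mathrel R u$ and $t\Downarrow g(\bar t)$. We find $u\Downarrow g(\bar u)$ with $t_j\mathrel R u_j$ by induction on the derivation. If $t\preceq u$, or if both terms are values with related components, this is immediate. For $\amb$, apply the induction hypothesis to the premise. For $f\in\Gamma_\com$, the induction hypothesis gives values of the strict arguments of $u$ with the same formers as those used for $t$, and with related components. The same clause then applies to $u$, and the two instances of its right-hand side are related. Apply the induction hypothesis to the last premise.

For divergence, let $U$ be the set of $u$ such that $t\mathrel R u$ and $t\Div$ for some $t$. It contains all divergent terms. Let $u\in U$, with witness $t$. If $t\preceq u$, then $u\Div$. Otherwise the last rule used for $t\Div$ also applies to $u$, with its $\Downarrow$-premises supplied by the preceding paragraph and its $\Div$-premises in $U$. By coinduction, all elements of $U$ diverge.

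(2) One direction follows from (1). For the other, enumerate the outcomes of each $a\in A$ as $o_{a,0},o_{a,1},\dots$, allowing repetitions. Add a fresh value $\wait$, a constant $\Omega\Rightarrow\Omega$, and lazy operators with clauses
\[
\test_{a,k}(x)\Rightarrow\amb\bigl(E_{o_{a,k}}[x],\test_{a,k+1}(x)\bigr).
\]
Here $E_\bot[x]=x$ and $E_{g(\bar a)}[x]=\mathsf{match}_{g(\bar a)}(\amb(x,\wait))$. The strict operator $\mathsf{match}_{g(\bar a)}$ sends $g(\bar z)$ to the $\amb$ of $\Omega$ and all $\test_{a_j,0}(z_j)$, and sends every other value to $\wait$.

The term $\test_{a,0}(b)$ diverges if and only if $E_o[b]$ diverges for every outcome $o$ of $a$. For $o=\bot$ this says that $b\Div$. For $o=g(\bar a)$ it says that $b\Downarrow g(\bar b)$ for some $\bar b$ with $\test_{a_j,0}(b_j)\Div$ for all $j$. So the pairs $(a,b)$ with $\test_{a,0}(b)\Div$ form a simulation. By coinduction, $\test_{a,0}(a)\Div$ for all $a$. Taking $E=\test_{a,0}(x)$ proves the claim.\qed

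\subsection{Proof of Theorem~\ref{thm:reverse}}

Let $W$ be the evaluation system of all terms of the law over an environment, and let $\mu\colon\Gamma^\star W\to W$ be flattening. We prove for all $t\in\Gamma^\star W$ and all values $w\in W$:
\begin{enumerate}
\item[(i)] $\mu t\to^\star w$ if and only if $t\Downarrow v$ for some $v$ with $\mu v=w$;
\item[(ii)] $\mu t$ has an infinite run if and only if $t\Div$.
\end{enumerate}
For closed $\Gamma$-terms this is \eqref{eq:star}. In general it shows that the graph of $\mu$ and its converse are simulations, which gives the second claim of the theorem. For $t\in W$, both (i) and (ii) hold by definition, and for values they are trivial.

Let $\rk(u)=\infty$ if $u$ has an infinite run, and $\rk(u)=\sup\{\rk(u')+1\mid u\to u'\}$ otherwise. Thus $\rk(u)\ge\alpha$ if and only if, for each $\beta<\alpha$, some successor of $u$ has rank at least $\beta$. The rules have the following properties.
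\begin{enumerate}
\item[(P1)] A maximal run of $f(\bar t;\bar u)$ either contains an infinite run of some $t_i$, or consists of runs $t_i\to^\star v_i$, an instance $f(\bar v;\bar u)\Rightarrow s$ of a clause, and a maximal run of $s$. Any data of the second kind combine to a run.
\item[(P2)] $\rk f(\bar t;\bar u)\ge\rk t_i$ for each strict argument $t_i$.
\item[(P3)] $\amb(t_1,t_2)$ reaches a value $w$ if and only if some $t_i$ does, and a run of the former contains a shorter run of the latter. An infinite run of $\amb(t_1,t_2)$ contains infinite runs of both arguments.
\item[(P4)] $\rk\amb(t_1,t_2)\ge\min(\rk t_1,\rk t_2)$.
\end{enumerate}
Property (P1) is read off \eqref{eq:patient}. For (P2), every transition of $t_i$ extends to one of $f(\bar t;\bar u)$, since every computation has a successor. For (P3), a run of length $k$ of the first argument is realised by choosing the counters $(k+1,1)$, and symmetrically for the second. An infinite run passes through $\amb_{0,0}$ infinitely often, and both arguments step between consecutive passes. Property (P4) follows by ordinal induction, because $t_1\to t_1'$ and $t_2\to t_2'$ imply $\amb(t_1,t_2)\to^3\amb(t_1',t_2')$.

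Claim (i) follows from (P1) and (P3), by induction on the length of the run in one direction and on the derivation in the other. Here we use that $\mu$ commutes with the instantiation of clauses.

For (ii), suppose first that $\mu t$ has an infinite run. By (P1), (P3) and (i), $t\Div$ is the conclusion of a rule whose $\Downarrow$-premises hold and whose $\Div$-premises again flatten to terms with infinite runs. By coinduction, $t\Div$.

Conversely, suppose that some $t$ satisfies $t\Div$ and $\rk\mu t<\infty$. Choose one with $\rk\mu t$ least, and among those one of least size. Consider the last rule in the derivation of $t\Div$. If it uses a clause, its $\Div$-premise has smaller rank, by (i) and (P1). Otherwise, by (P2) or (P4), one of its $\Div$-premises is a proper subterm of $t$ whose rank is no larger. Both cases contradict the choice of $t$.\qed

\end{document}
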